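\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\WO}{\operatorname{WO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Generalized Whittaker quotients of Schwartz spaces]
{Generalized Whittaker quotients of Schwartz spaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a reductive group $G$ over a local field of characteristic zero,
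acting on a smooth variety $X$. Gourevitch and Sayag used the moment map to
bound, from above and from below, the set of nilpotent elements at which the
Schwartz space of $X$ has a non-zero generalized Whittaker quotient. We give a
direct proof of their theorem that needs no localization principle, no
$D$-modules and no meromorphic continuation. The same proof removes their
quasi-projectivity assumption and shows that their upper bound is always an
equality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $F$ is a local field of characteristic zero. Fix a connected
reductive $F$-group $\mathbf G$ and a smooth $F$-variety $\mathbf X$ on which it
acts. Write $G$ and $X$ for the sets of $F$-points, $\fg$ for the Lie algebra of
$G$, and $\cN\subset\fg^*$ for the set of nilpotent elements. The action gives a
moment map $\mu:T^*X\to\fg^*$, and we put $\cM:=\overline{\Im\mu}$, with closure
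in the local topology. It also gives a representation of $G$ on the Schwartz
space $\Sc(X)$. The set of $\varphi\in\cN$ at which this representation has a
non-zero generalized Whittaker quotient is denoted by $\WO(\Sc(X))$; see
\S\ref{subsec:Whit}.

The main theorem of Gourevitch and Sayag \cite[Theorem A]{GS} states that
\[
\Im\mu\cap\cN\ \subset\ \WO(\Sc(X))\ \subset\ \cM\cap\cN,
\]
where for the first inclusion $F$ is non-Archimedean or $\mathbf X$ is
quasi-projective. Both inclusions are contained in the following statement.

\begin{introthm}[\S\ref{sec:PfA}]\label{thm:A}
For every $F$ and every smooth $\mathbf G$-variety $\mathbf X$,
\[
\WO(\Sc(X))=\cM\cap\cN.
\]
\end{introthm}

The two bounds of \cite{GS} can differ. For
$X=\mathrm{SL}_2(\R)/\mathrm{SO}(2)$ they are $\{0\}$ and $\cN$.

As in \cite{GS}, the difficulty lies in a criterion for the existence of
equivariant distributions. Given a group $N$ acting on $X$ and a character
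$\eta$ of $N$, call a point $x$, and its orbit, \emph{relevant} if $\eta$ is
trivial on the stabilizer $N_x$.

\begin{introthm}[\S\ref{sec:PfB}]\label{thm:B}
Let a unipotent $F$-group $\mathbf N$ act on a smooth $F$-variety $\mathbf X$,
and let $\eta$ be a unitary character of $N=\mathbf N(F)$. Then
$\Sc^*(X)^{N,\eta}\neq0$ if and only if $X$ has a relevant point.
\end{introthm}

The corresponding criterion \cite[Theorem 2.4]{GS} allows more general groups,
and is deduced from four separate theories. For vanishing these are the
localization and constructibility theorems of \cite{Ber,BZ}, and the theory of
coinvariants of Schwartz spaces of \cite{AG13}. For existence they are the
$p$-adic extension theory of \cite{HS}, and \cite[Theorem A]{GSS}. The last of
these rests on Bernstein's meromorphic continuation of holonomic distributions
and on an equivariant projective embedding, which is why $\mathbf X$ had to be
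quasi-projective.

We use none of these results. For non-Archimedean $F$, both directions of
Theorem \ref{thm:B} come from averaging over compact subgroups. For Archimedean
$F$, both come from one decomposition of $\Sc(X)$, Proposition \ref{prop:key},
which is proved by summing a geometric series. Vanishing is a special case of
this decomposition. For existence, the decomposition shows that the integral
over a smallest relevant orbit already converges as an oscillatory integral, so
there is nothing to continue analytically. The background we assume is listed
in \S\ref{sec:prel}. We do not treat the twisted variant
\cite[Theorem B]{GS}.

Several ideas below are borrowed. The passage from the moment map to
stabilizers, the contraction in Lemma \ref{lem:slice}, and the choice of a
relevant orbit of least dimension appear in \cite{GS}. The other half of Lemma
\ref{lem:slice} is the transversality of the Slodowy slice, see \cite{GG}; it
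was applied to Whittaker models in \cite{GGS}. The $p$-adic averaging is the
usual proof that Jacquet functors are exact \cite[\S2]{BZ}. The nilpotent action
of a unipotent stabilizer on jets underlies the vanishing results of
\cite{KV,CHM,JSZ}. The closest precedent for our existence proof is the work of
Casselman, Hecht and Mili\v{c}i\'c \cite{CHM}, who continue Jacquet integrals on
flag varieties by showing that the boundary Bruhat cells contribute nothing.
Cutting off and integrating by parts is the standard way to define an
oscillatory integral \cite[\S7.8]{Hor}. What we add is a direct treatment of
all orbits of a given rank at once, and the observation that the resulting
decomposition also gives existence, on an arbitrary smooth variety.

\section{Preliminaries}\label{sec:prel}

\subsection{Generalized Whittaker quotients}\label{subsec:Whit}

Let $\Sc^*(X)$ be the space of linear functionals on $\Sc(X)$, required to be
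continuous when $F$ is Archimedean. For $N$ acting on $X$ put $f^n(x):=f(nx)$
and
\[
\Sc^*(X)^{N,\eta}:=\{\xi\in\Sc^*(X) \mid \xi(f^n)=\eta(n)\xi(f)
\text{ for all }n\in N,\ f\in\Sc(X)\}.
\]

Fix a non-trivial unitary character $\psi$ of $F$. Identify $\fg^*$ with $\fg$
by a non-degenerate invariant form extending the Killing form of $[\fg,\fg]$.
Complete $\varphi\in\cN$ to an $\mathfrak{sl}_2$-triple $(e,h,\varphi)$, with
$e=h=0$ if $\varphi=0$. Let $\fg=\bigoplus\fg_j$ be the grading by the
eigenvalues of $\operatorname{ad}h$, so that $\varphi\in\fg_{-2}$. Take a
Lagrangian $\fl\subset\fg_1$ for the form $\varphi([\cdot,\cdot])$ and set
\[
\fn:=\fl\oplus\fg_{\geq2},\qquad N:=\exp\fn,\qquad
\eta_\varphi(\exp Y):=\psi(\varphi(Y)).
\]
The generalized Whittaker quotient of $\Sc(X)$ at $\varphi$ is the space of
$N$-coinvariants of $\Sc(X)\otimes\eta_\varphi$, made Hausdorff when $F$ is
Archimedean. Its dual is $\Sc^*(X)^{N,\eta_\varphi}$. Thus
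$\varphi\in\WO(\Sc(X))$ means that $\Sc^*(X)^{N,\eta_\varphi}\neq0$.

\subsection{Unipotent groups}\label{subsec:uni}

Let $\mathbf N$ be unipotent and act on $\mathbf X$. We use these standard
facts.
\begin{enumerate}[(U1)]
\item Each stabilizer $N_x$ equals $\exp\fn_x$, where $\fn_x$ is the kernel of
$\fn\to T_xX$, and it acts on $T_xX$ by unipotent operators. Each orbit $Nx$ is
a locally closed submanifold of $X$, and $N\to Nx$ is open.
\item For non-Archimedean $F$, the group $N$ is the union of a chain
$K_1\subset K_2\subset\cdots$ of compact open subgroups, and $\ker\eta$ is open
for every character $\eta$.
\item For Archimedean $F$, Malcev coordinates give a Nash diffeomorphism of each
orbit with some $\R^d$. In these coordinates the action $N\times\R^d\to\R^d$ is
polynomial and preserves Lebesgue measure \cite[\S1.2]{CG}.
\end{enumerate}

\subsection{Schwartz functions}\label{subsec:Sch}

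For non-Archimedean $F$, the space $\Sc(X)$ consists of the locally constant
functions of compact support. For Archimedean $F$ we regard $X$ as a real Nash
manifold. It is covered by finitely many open semi-algebraic subsets that are
\emph{affine}, that is, isomorphic to closed Nash submanifolds of some $\R^M$.
Open semi-algebraic subsets of these are again affine. We use the following
basic properties, see \cite{AG08,dCl}.
\begin{enumerate}[(S1)]
\item $\Sc(X)$ is a Fr\'echet space of bounded smooth functions, containing
$C_c^\infty(X)$. Nash differential operators $D$ act on it continuously, and
algebraic group actions on $X$ make it a smooth representation. For affine $X$
it is defined by the seminorms $\sup|Df|$.
\item For $U\subset X$ open and semi-algebraic, extension by zero makes $\Sc(U)$
a closed subspace of $\Sc(X)$. For a finite cover by such sets,
$\Sc(X)=\sum\Sc(U_j)$.
\item Schwartz functions restrict to Schwartz functions on closed Nash
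submanifolds.
\end{enumerate}

The next lemma is a form of Borel's lemma.

\begin{lemma}\label{lem:Borel}
Let $U$ be an affine Nash manifold, $S\subset U$ a closed semi-algebraic subset,
and $f_0,f_1,\ldots\in\Sc(U)$. Suppose that for each $m$, all but finitely many
$f_k$ have zero $m$-jet at every point of $S$. Then $\sum f_k$ converges in the
Fr\'echet space $\Sc(U)/\Sc(U\setminus S)$.
\end{lemma}

\begin{proof}
Let $p$ be a continuous seminorm on $\Sc(U)$ that vanishes on
$\Sc(U\setminus S)$. It is bounded by a finite sum of seminorms $\sup|Df|$, with
operators $D$ of order at most some $m$. It suffices to show that $p(f)=0$ when
the $m$-jets of $f$ vanish on $S$. By Hahn--Banach, $p(f)=\xi(f)$ for a
functional $\xi$ with $|\xi|\leq p$. This $\xi$ is a distribution of order at
most $m$ supported in $S$, so it kills every test function whose $m$-jets vanish
on $S$ \cite[Theorem 2.3.3]{Hor}. Finally, $f$ is a limit of such test
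functions: embed $U$ as a closed Nash submanifold of $\R^M$ and take
$\chi(x/t)f(x)$ with $t\to\infty$, where $\chi\in C_c^\infty(\R^M)$ is $1$ near
$0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:PfA}

Here we deduce Theorem \ref{thm:A} from Theorem \ref{thm:B}. Let
$\varphi\in\cN$ and keep the notation of \S\ref{subsec:Whit}. Since
$\fg_{\geq2}\subset\fn\subset\fg_{\geq1}$, we have
$\fg_{\geq0}\subset\fn^\perp\subset\fg_{\geq-1}$.

\begin{lemma}\label{lem:slice}
Let $C\subset\fg$ be stable under $G$ and under $F^\times$. Then $C$ meets
$\varphi+\fn^\perp$ if and only if $\varphi\in\overline C$.
\end{lemma}

\begin{proof}
Let $\gamma:F^\times\to G$ be the cocharacter with derivative $h$. If
$z\in\fn^\perp$ and $\varphi+z\in C$, then $t^2\Ad(\gamma(t))(\varphi+z)$ lies
in $C$ and tends to $\varphi$ as $t\to0$, because $z\in\fg_{\geq-1}$.

Conversely, $[\fg,\varphi]\supset\fg_{<0}$ by $\mathfrak{sl}_2$-theory, so
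$[\fg,\varphi]+\fn^\perp=\fg$. Hence the action map
$G\times(\varphi+\fn^\perp)\to\fg$ is a submersion at $(1,\varphi)$, and its
image contains a neighborhood of $\varphi$. If $\varphi\in\overline C$, this
image meets $C$. Since $C$ is $G$-stable, so does $\varphi+\fn^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
On $T_x^*X$ the moment map is the transpose of $\fg\to T_xX$, so
$\Im\mu=\bigcup_x\fg_x^\perp$. By (U1), a point $x$ is relevant for
$(N,\eta_\varphi)$ exactly when $\varphi$ lies in
$(\fn\cap\fg_x)^\perp=\fn^\perp+\fg_x^\perp$. By Theorem \ref{thm:B}, therefore,
$\varphi\in\WO(\Sc(X))$ if and only if $\Im\mu$ meets $\varphi+\fn^\perp$. By
Lemma \ref{lem:slice} this is equivalent to $\varphi\in\cM$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:PfB}

\subsection{The non-Archimedean case}

With $K_j$ as in (U2) and Haar measures of mass one, put
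\[
P_jf(x):=\int_{K_j}f(nx)\,\overline{\eta(n)}\,dn.
\]

Suppose that $x$ is relevant. By (U1) and (U2) it has a compact open
neighborhood $B$ with $B\cap Nx\subset(\ker\eta)x$. Then $nx\in B$ forces
$\eta(n)=1$, so $P_j1_B(x)>0$ for all $j$. On the other hand, each function
$f^n-\eta(n)f$ is killed by $P_j$ for all large $j$. Thus these functions do not
span $\Sc(X)$, and $\Sc^*(X)^{N,\eta}\neq0$.

Now suppose that no point is relevant, and that $0\neq\xi\in\Sc^*(X)^{N,\eta}$
has support $S$. The sets
\[
S_j:=\{x\in S \mid ux=x\text{ for some }u\in K_j\setminus\ker\eta\}
\]
are $K_j$-invariant and cover $S$. They are closed because
$K_j\setminus\ker\eta$ is compact. By Baire's theorem some $S_j$ has non-empty
interior in $S$. Hence there is $f\in\Sc(X)$ that vanishes on $S\setminus S_j$
and has $\xi(f)\neq0$. The function $P_jf$ vanishes on $S\setminus S_j$ because
this set is $K_j$-invariant. It vanishes on $S_j$ by the substitution
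$n\mapsto nu$. So $\xi(f)=\xi(P_jf)=0$, a contradiction. \qed

\subsection{The Archimedean case: vanishing}

From now on $F$ is Archimedean and $\fn$ is viewed as a real Lie algebra. Each
$Y\in\fn$ defines a Nash vector field,
$Yf(x):=\frac{d}{ds}\big|_{s=0}f(\exp(sY)x)$. Put $L_Y:=Y-d\eta(Y)$. For a space
$E$ of functions, let $I^kE$ be the span of all $L_{Y_1}\cdots L_{Y_k}f$ with
$Y_j\in\fn$ and $f\in E$. Since $N=\exp\fn$, a functional $\xi\in\Sc^*(X)$ lies
in $\Sc^*(X)^{N,\eta}$ if and only if it kills $I\Sc(X)$.

\begin{prop}\label{prop:key}
Let $Z\subset X$ be a closed $N$-invariant semi-algebraic set with no relevant
points. Then for every $k\geq1$,
\[
\Sc(X)=\Sc(X\setminus Z)+I^k\Sc(X).
\]
\end{prop}

The case $Z=X$, $k=1$ is the ``only if'' part of Theorem \ref{thm:B}.

\begin{proof}
The operators $L_Y$ preserve $\Sc(X\setminus Z)$, so by iteration we may take
$k=1$. We may assume $\eta\neq1$, as otherwise $Z$ is empty. Choose $Y_0\in\fn$
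with $d\eta(Y_0)=i$, and a basis $Y_1,\dots,Y_q$ of the ideal
$\fn_0:=\ker d\eta$. At each $x\in Z$ the form $d\eta$ is non-zero on $\fn_x$,
which says that $Y_0(x)$ lies in the subspace $\fn_0(x)\subset T_xX$.

The sets $X_r:=\{x\mid\dim\fn_0(x)\geq r\}$ are open, $N$-invariant and
semi-algebraic, with $X_0=X$ and $X_{q+1}=\emptyset$. Cover $X_r$ by finitely
many affine open subsets $U\subset X_r$, on each of which some $r$ of the fields
$Y_1,\dots,Y_q$ are everywhere linearly independent. For such a $U$ put
$S:=(U\cap Z)\setminus X_{r+1}$, a closed subset of $U$. We will show that
\begin{equation}\label{eq:local}
\Sc(U)=\Sc(U\setminus S)+I\Sc(U).
\end{equation}
By (S2) this gives
$\Sc(X_r)\subset\Sc(X_{r+1})+\Sc(X\setminus Z)+I\Sc(X)$, and the proposition
follows on letting $r=0,1,\dots,q$.

\smallskip
\emph{Step 1: a vector field that vanishes on $S$.}
Say $Y_1,\dots,Y_r$ are independent on $U$. Use the Euclidean metric of a Nash
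embedding $U\subset\R^M$ to subtract from $Y_0$ its orthogonal projection onto
their span. The result is a field
\[
v=\sum_{j=0}^ra_jY_j,\qquad a_0=1,
\]
whose coefficients are real Nash functions, by Cramer's rule. At $x\in S$ the
span is $\fn_0(x)$, which contains $Y_0(x)$. So $v$ vanishes on $S$. The
function $b:=\sum_jY_j(a_j)$ is real, hence $b-i$ vanishes nowhere. With
$w:=-(b-i)^{-1}v$, Leibniz's rule gives
\begin{equation}\label{eq:Leibniz}
(b-i)(1-w)g=vg+(b-i)g=\sum_{j=0}^rL_{Y_j}(a_jg)\in I\Sc(U)
\qquad(g\in\Sc(U)).
\end{equation}
Multiplication by $b-i$ is invertible on $\Sc(U)$ and on $\Sc(U\setminus S)$.
So \eqref{eq:local} holds if $1-w$ is surjective on $\Sc(U)/\Sc(U\setminus S)$.

\smallskip
\emph{Step 2: at each $x\in S$, the linear part $A$ of $v$ is a nilpotent
operator on $T_xX$.}
Let $T$ be the tangent space to $Nx$ at $x$. We have $A|_T=0$, because
$Nx\cap U\subset S$. The element $Y:=\sum_ja_j(x)Y_j$ of $\fn$ lies in $\fn_x$,
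so its linear part $A_Y$ at $x$ is nilpotent by (U1). From
$v=Y+\sum_j(a_j-a_j(x))Y_j$ we see that $A-A_Y=\sum_jY_j(x)\otimes d_xa_j$ takes
values in $T$. Thus $A$ is zero on $T$ and agrees with $A_Y$ on $T_xX/T$, so it
is nilpotent.

\smallskip
\emph{Step 3: the geometric series.}
At $x\in S$ the field $w$ vanishes, and its linear part is a multiple of $A$.
So $w$ acts on the $m$-jets at $x$, preserving the filtration by order of
vanishing. It acts on the graded pieces $\operatorname{Sym}^j(T_x^*X)$ through
its linear part, hence nilpotently. Therefore $w^l$ kills the space of $m$-jets
at $x$ once $l$ exceeds the dimension of that space, and this bound is uniform
in $x$. By Lemma \ref{lem:Borel}, for each $f\in\Sc(U)$ the series
$g=\sum_{l\geq0}w^lf$ converges in $\Sc(U)/\Sc(U\setminus S)$. Since $w$ acts
continuously on this quotient, $(1-w)g=f$ there.
\end{proof}

\subsection{The Archimedean case: existence}

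We need cutoff functions that are nearly constant along an orbit.

\begin{lemma}\label{lem:cutoff}
Let $O\cong\R^d$ be an $N$-orbit, with coordinates as in \textup{(U3)}. There
are $k\geq1$ and $\phi_1,\phi_2,\ldots\in C_c^\infty(O)$ such that
$0\leq\phi_t\leq1$, $\phi_t\to1$ pointwise, and
$\|Y_1\cdots Y_k\phi_t\|_{L^1}\to0$ for all $Y_1,\dots,Y_k\in\fn$.
\end{lemma}

\begin{proof}
The $N$-translates of the coordinate functions are polynomials of bounded
degree. They span a finite-dimensional algebraic representation of the real
unipotent group $N$. This has a basis $p_1,\dots,p_s$ such that
$Yp_j=\sum_{l<j}c_{jl}(Y)p_l$ for all $Y\in\fn$. For a function
$\phi(u_1,\dots,u_s)$ in $C_c^\infty((-1,1)^s)$ put
\[
\phi_t:=\phi(p_1/t,\;p_2/t^2,\;\dots,\;p_s/t^s).
\]
The coordinates are linear combinations of the $p_j$, so $\phi_t$ is supported
in a cube of volume $O(t^{sd})$. The chain rule gives
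\[
Y\phi_t=\sum_{l<j}c_{jl}(Y)\,t^{l-j}\,(u_l\partial_j\phi)_t .
\]
Iterating, $\sup|Y_1\cdots Y_k\phi_t|=O(t^{-k})$. Take $k=sd+1$ and any $\phi$
with $0\leq\phi\leq1$ and $\phi(0)=1$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:B}]
Let $O=Nx$ be a relevant orbit of least dimension. By (U1), its boundary
$Z:=\overline O\setminus O$ is closed, $N$-invariant and semi-algebraic. The
boundary of a semi-algebraic set has smaller dimension than the set
\cite[Proposition 2.8.13]{BCR}. So $Z$ has no relevant points, and Proposition
\ref{prop:key} applies to it.

Since $x$ is relevant, $\theta(nx):=\overline{\eta(n)}$ is a well-defined
function on $O$. It satisfies $(L_Yf)\theta=Y(f\theta)$. With $k$ and $\phi_t$
from Lemma \ref{lem:cutoff}, define $\xi_t\in\Sc^*(X)$ by
\[
\xi_t(f):=\int_Of\,\theta\,\phi_t\,dy.
\]
We let $t\to\infty$ on each summand of
$\Sc(X)=\Sc(X\setminus Z)+I^k\Sc(X)$.
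\begin{enumerate}[(a)]
\item Let $f\in\Sc(X\setminus Z)$. Since $O$ is closed in $X\setminus Z$, the
restriction $f|_O$ lies in $\Sc(\R^d)$ by (S3). So
$\xi_t(f)\to\int_Of\theta\,dy$. As $dy$ is invariant, this limit is a non-zero
$(N,\eta)$-equivariant functional on $\Sc(X\setminus Z)$.
\item Let $f=L_{Y_1}\cdots L_{Y_k}g$ with $g\in\Sc(X)$. The fields $Y_j$
preserve $dy$, so integration by parts gives
\[
|\xi_t(f)|=\Big|\int_Og\,\theta\;Y_k\cdots Y_1\phi_t\,dy\Big|
\leq\sup|g|\cdot\|Y_k\cdots Y_1\phi_t\|_{L^1}\longrightarrow0.
\]
\end{enumerate}
Thus $\xi(f):=\lim\xi_t(f)$ exists for every $f\in\Sc(X)$. The functional $\xi$
is continuous by the Banach--Steinhaus theorem, and non-zero by (a). By (a) and
(b) it kills
\[
I\Sc(X)=I\Sc(X\setminus Z)+I^{k+1}\Sc(X).
\]
Hence $0\neq\xi\in\Sc^*(X)^{N,\eta}$.
\end{proof}

\begin{thebibliography}{CHM00}

\bibitem[AG08]{AG08} A. Aizenbud, D. Gourevitch, \emph{Schwartz functions on
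Nash manifolds}, Int. Math. Res. Not. (2008), arXiv:0704.2891.

\bibitem[AG13]{AG13} A. Aizenbud, D. Gourevitch, \emph{Smooth transfer of
Kloosterman integrals (the Archimedean case)}, Amer. J. Math. 135 (2013),
arXiv:1001.2490.

\bibitem[Ber84]{Ber} J. Bernstein, \emph{$P$-invariant distributions on
$\mathrm{GL}(N)$ and the classification of unitary representations of
$\mathrm{GL}(N)$ (non-Archimedean case)}, Lecture Notes in Math. 1041, Springer,
1984.

\bibitem[BZ76]{BZ} J. Bernstein, A. Zelevinsky, \emph{Representations of the
group $\mathrm{GL}(n,F)$, where $F$ is a non-Archimedean local field}, Russian
Math. Surveys 31:3 (1976).

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem[CHM00]{CHM} W. Casselman, H. Hecht, D. Mili\v{c}i\'c, \emph{Bruhat
filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68
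(2000), 151--190.

\bibitem[CG90]{CG} L. Corwin, F. Greenleaf, \emph{Representations of nilpotent
Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[dCl91]{dCl} F. du Cloux, \emph{Sur les repr\'esentations
diff\'erentiables des groupes de Lie alg\'ebriques}, Ann. Sci. \'Ecole Norm.
Sup. 24 (1991).

\bibitem[GG02]{GG} W. L. Gan, V. Ginzburg, \emph{Quantization of Slodowy
slices}, Int. Math. Res. Not. (2002), arXiv:math/0105225.

\bibitem[GGS17]{GGS} R. Gomez, D. Gourevitch, S. Sahi, \emph{Generalized and
degenerate Whittaker models}, Compos. Math. 153 (2017), arXiv:1502.06483.

\bibitem[GSS19]{GSS} D. Gourevitch, S. Sahi, E. Sayag, \emph{Analytic
continuation of equivariant distributions}, Int. Math. Res. Not. (2019),
7160--7192.

\bibitem[GS20]{GS} D. Gourevitch, E. Sayag, \emph{Generalized Whittaker
quotients of Schwartz functions on $G$-spaces}, arXiv:2001.11750.

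\bibitem[HS17]{HS} J. Hong, B. Sun, \emph{Generalized semi-invariant
distributions on $p$-adic spaces}, Math. Ann. 367 (2017), arXiv:1506.02766.

\bibitem[H\"or90]{Hor} L. H\"ormander, \emph{The analysis of linear partial
differential operators I}, 2nd ed., Springer, 1990.

\bibitem[JSZ11]{JSZ} D. Jiang, B. Sun, C.-B. Zhu, \emph{Uniqueness of
Ginzburg--Rallis models: the Archimedean case}, Trans. Amer. Math. Soc. 363
(2011), arXiv:0903.1411.

\bibitem[KV96]{KV} J. A. C. Kolk, V. S. Varadarajan, \emph{On the transverse
symbol of vectorial distributions and some applications to harmonic analysis},
Indag. Math. 7 (1996).

\end{thebibliography}

\end{document}
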